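\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fr}{\mathcal{L}_{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Stochastic fractional conservation laws with continuous flux]{Fractional conservation laws driven by L\'evy noise: well-posedness under the optimal H\"older condition on the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

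\begin{document}

\begin{abstract}
We study multidimensional fractional conservation laws with multiplicative L\'evy noise and square integrable data. We prove existence, uniqueness and $L^1$ stability for continuous fluxes of arbitrary growth, provided that near the origin their components have H\"older exponents with $\alpha_1+\dots+\alpha_d\ge d-1$. The noise coefficients may have a Yamada--Watanabe modulus of continuity, and the jump coefficient need not be a contraction. The condition on the exponents is optimal: whenever it fails, we construct a flux and a datum lying in every $L^p$, $p>1$, for which there are two bounded entropy solutions, whatever the order of the diffusion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Stochastic conservation laws with non-local diffusion describe transport that is subject to both long-range interaction and random forcing. Their well-posedness theory has been built on Lipschitz bounds for the flux. In this paper we determine how much H\"older regularity of the flux is really needed, and we also relax the hypotheses on the noise.

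Let $(\Omega,\mathcal F,\mathbb P,\{\mathcal F_t\})$ satisfy the usual conditions, and put $\Pi_T=(0,T)\times\R^d$. We consider the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
du+\Div f(u)\,dt+\fr[u]\,dt=\sigma(u)\,dW(t)+\displaystyle\int_E\eta(u;z)\,\widetilde N(dz,dt)&\text{in }\Pi_T,\\
u(0)=u_0&\text{in }\R^d.
\end{cases}
\end{equation}
Here $\sigma=(g_k)_{k\ge1}:\R\to\ell^2$, and $W=(W_k)_{k\geq 1}$ is a sequence of independent $\{\mathcal F_t\}$-Brownian motions. Further, $\widetilde N=N-m(dz)\,dt$ is a compensated $\{\mathcal F_t\}$-Poisson random measure over a $\sigma$-finite space $(E,m)$. The operator $\fr=(-\Delta)^\lambda$, $0<\lambda<1$, is associated with the form
\[
\langle\fr[u],v\rangle=\frac{c_\lambda}{2}\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{d+2\lambda}}\,dx\,dy,\qquad u,v\in H^\lambda(\R^d).
\]
We write $\fr=\mathcal L_{\lambda,r}+\fr^r$ for its splitting according to $|x-y|\le r$ or $|x-y|>r$.

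\subsection{Earlier Work}
Kru\v{z}kov's theory \cite{K} was extended to fractional diffusion by Alibaud \cite{A} and Cifani \& Jakobsen \cite{CJ}. For first order equations with multiplicative Brownian noise we refer to Feng \& Nualart \cite{FN}, Debussche \& Vovelle \cite{DV} and Bauzet et al.\ \cite{BVW}, and for L\'evy noise to Biswas et al.\ \cite{BKM}.

Our starting point is the theorem of Bhauryal, Koley \& Vallet \cite[Theorem 2.2]{BKV}. It states that \eqref{eq:main} is well posed for $u_0\in L^2(\R^d)$ if $f$ and $\sigma$ are globally Lipschitz, $\sigma$ and $\eta$ vanish at $0$, and
\begin{equation}\label{eq:small}
|\eta(a;z)-\eta(b;z)|\le\lambda^*h(z)|a-b|,\qquad \lambda^*<1,\quad 0\le h\le1,\quad h\in L^2(E,m).
\end{equation}
Later papers treat degenerate non-local diffusion \cite{BKV2}, kinetic formulations \cite{Ch1,Ch2} and, for local diffusion, integrable data \cite{BM}. To our knowledge, all these results require a flux that is at least locally Lipschitz, and those with jumps keep a condition of the type \eqref{eq:small}.

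Merely continuous fluxes have been studied in the absence of noise. The speed of propagation is then infinite. For first order equations, Kru\v{z}kov \& Panov \cite{KP} and B\'enilan \& Kru\v{z}kov \cite{BK} proved uniqueness under condition (A.2)(a) below; see also \cite{ABK}. Kru\v{z}kov and Panov also gave a two-dimensional example of non-uniqueness among bounded solutions. Andreianov \& Brassart \cite{AB} obtained uniqueness of bounded solutions of fractional equations with suitably H\"older nonlinearities. We know of no earlier counterexample with a square integrable datum, or with fractional diffusion.

\subsection{Stochastic Entropy Formulation}
We impose no growth condition on $f$, so $f(u)$ need not be locally integrable. We therefore work with the class $\mathcal S$ of functions $S:\R\to\R$ such that $S'\in C_c^\infty(\R)$. For $S\in\mathcal S$, set
\begin{align*}
\zeta_S(a)&=\int_0^aS'\,df:=S'(a)f(a)-S'(0)f(0)-\int_0^aS''(s)f(s)\,ds,\\
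\mathcal AS(a)&=\tfrac12S''(a)|\sigma(a)|_{\ell^2}^2+\int_E\big[S(a+\eta(a;z))-S(a)-S'(a)\eta(a;z)\big]\,m(dz).
\end{align*}
All integrals against $df$ are understood by parts in this way. Given a predictable process $u$ and a test function $\psi$, put
\[
M_t(S,\psi)=\sum_k\int_0^t\!\!\int S'(u)g_k(u)\psi\,dx\,dW_k+\int_0^t\!\!\int_E\int\big[S(u+\eta(u;z))-S(u)\big]\psi\,dx\,\widetilde N(dz,ds).
\]

\begin{defi}[Renormalized Entropy Solution]\label{def:sol}
A predictable $L^2(\R^d)$-valued process $u$ is a \emph{renormalized entropy solution} of \eqref{eq:main} if there is a random measure $\mm\ge0$ on $[0,T)\times\R^d\times\R$, with total mass $|\mm|$, such that
\[
\mathcal N(u):=\E\int_0^T\|u(t)\|_{H^\lambda}^2\,dt+\E|\mm|<\infty
\]
and, for all $S\in\mathcal S$ and $\psi\in C_c^\infty(\R^d)$ and for a.e.\ $(\omega,t)$,
\begin{equation}\label{eq:def}
\begin{aligned}
\int S(u(t))\psi\,dx={}&\int S(u_0)\psi\,dx+\int_0^t\Big\{\int\big[\zeta_S(u)\cdot\nabla\psi+\mathcal AS(u)\psi\big]dx-\langle\fr[u],S'(u)\psi\rangle\Big\}ds\\
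&+M_t(S,\psi)-\int_{[0,t]\times\R^d\times\R}S''(a)\psi(x)\,\mm(ds,dx,da).
\end{aligned}
\end{equation}
\end{defi}

From now on, ``solution'' has this meaning. The definition is a version of the kinetic formulation of \cite{DV}. When $f$ is Lipschitz, it is equivalent to the entropy formulation of \cite{BKV} (Appendix~\ref{app}).

\subsection{Scope and Outline of the Paper}
The natural conjecture is that \eqref{eq:main} is well posed in $L^2$ for every continuous flux. We show that this holds for $d=1$ and fails for $d\ge2$, and we find the exact threshold on the H\"older scale.
\begin{itemize}
\item[(a)] We prove well-posedness when $f$ is continuous and satisfies one condition near the origin. The noise coefficients may be non-Lipschitz, and \eqref{eq:small} is not needed.
\item[(b)] We show that the H\"older exponents in this condition cannot be lowered, for any $d\ge2$ and any $\lambda$.
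\end{itemize}
The results are stated in Section~\ref{sec:tech}. Uniqueness and stability are proved in Section~\ref{sec:uniq}, and existence in Section~\ref{sec:exist}. Section~\ref{sec:counter} contains the counterexample, and Appendix~\ref{app} compares the two notions of solution.

\section{Technical Framework and Statement of the Main Results}\label{sec:tech}
The letter $C$ stands for constants that may vary from line to line. A \emph{modulus} is a continuous, concave, non-decreasing function $[0,\infty)\to[0,\infty)$ that vanishes only at $0$. We write $a^-=\max(-a,0)$ and
\[
G(a)=(\sigma(a),\eta(a;\cdot))\in\mathcal H:=\ell^2\times L^2(E,m).
\]
Our assumptions are the following.
\begin{itemize}
\item[(A.1)] $u_0\in L^2(\Omega,\mathcal F_0;L^2(\R^d))$.
\item[(A.2)] $f:\R\to\R^d$ is continuous. There are $a_0\in(0,1]$ and moduli $\omega_i$ such that $|f_i(a)-f_i(b)|\le\omega_i(|a-b|)$ for $|a|,|b|\le a_0$, and one of the following holds:
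\[
\text{(a)}\ \ \liminf_{r\to0}\,r^{1-d}\prod_{i=1}^d\omega_i(r)<\infty;\qquad
\text{(b)}\ \ d\ge2,\ \ \omega_i=\omega\text{ for all }i,\ \ \int_0^1\frac{dr}{\omega(r)^{d/(d-1)}}=\infty.
\]
\item[(A.3)] $\|G(a)\|_{\mathcal H}^2\le Ka^2$ for all $a$. For each $R>0$ there is a modulus $\rho_R$ with $\int_0^1dr/\rho_R(r)=\infty$ such that
\[
\|G(a)-G(b)\|_{\mathcal H}^2\le\rho_R(|a-b|)\qquad\text{for }|a|,|b|\le R.
\]
\item[(A.4)] There is $\kappa\ge0$ such that, for all $a>b$,
\[
\int_E\big(a+\eta(a;z)-b-\eta(b;z)\big)^-\,m(dz)\le\kappa(a-b).
\]
\end{itemize}

\begin{rem}
For $d=1$, every continuous flux satisfies (A.2). In any dimension, only continuity is required away from the origin. The linear bound in (A.3) is what makes $G$ act on $L^2(\R^d)$. The second part of (A.3) is the condition of Yamada \& Watanabe \cite{YW}, and it allows $\frac12$-H\"older coefficients.

Assumption (A.4) holds with $\kappa=0$ if the maps $a\mapsto a+\eta(a;z)$ are non-decreasing. Such monotonicity conditions are familiar for one-dimensional SDEs \cite{FL,LM}, and this case includes \eqref{eq:small}. Since $(r+j)^-\le j^2/(4r)$ for $r>0$, (A.4) also holds with $\kappa=L^2/4$ whenever $\eta:\R\to L^2(E,m)$ is $L$-Lipschitz, however large $L$ is.
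\end{rem}

\begin{thm}[Existence and Uniqueness]\label{thm:main}
Assume \textup{(A.1)--(A.4)}. Then \eqref{eq:main} has a unique solution $u$, and $\mathcal N(u)\le C(K,T)\,\E\|u_0\|_2^2$. If $v$ is the solution with datum $v_0$, then
\begin{equation}\label{eq:stab}
\E\|u(t)-v(t)\|_{L^1(\R^d)}\le e^{2\kappa t}\,\E\|u_0-v_0\|_{L^1(\R^d)}\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{thm}

In view of Appendix~\ref{app}, this contains \cite[Theorem 2.2]{BKV}. It also shows that the restriction $\lambda^*<1$, described as necessary for uniqueness in \cite[Remark 2.1]{BKV}, can be removed.

\begin{thm}[Non-Uniqueness]\label{thm:counter}
Let $d\ge2$ and let $\gamma_1,\dots,\gamma_d\in[0,1)$ have sum $1$. There exist a flux $f$ and a datum $u_0\in\bigcap_{1<p\le\infty}L^p(\R^d)$ with the following properties.
\begin{itemize}
\item[(i)] $f_i\in C^\alpha(\R)$ for every $\alpha<1-\gamma_i$, and $f_i\equiv0$ if $\gamma_i=0$.
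\item[(ii)] For every $\lambda\in(0,1)$ and $T>0$, problem \eqref{eq:main} with $\sigma=\eta=0$ has two bounded solutions that differ at almost every time $t<\min(1,T)$. Both also satisfy the usual entropy inequalities \eqref{eq:entropy}.
\end{itemize}
\end{thm}

In the next statement, $C^0$ means continuous and $C^1$ is replaced by Lipschitz.

\begin{cor}[Optimal H\"older Range]\label{cor}
Fix $\lambda\in(0,1)$ and $\alpha_1,\dots,\alpha_d\in[0,1]$. Problem \eqref{eq:main} has exactly one solution for all data and noise coefficients satisfying \textup{(A.1), (A.3), (A.4)} and all continuous fluxes with $f_i\in C^{\alpha_i}$ near $0$ if and only if
\[
\alpha_1+\dots+\alpha_d\ge d-1.
\]
In particular, the optimal isotropic exponent is $1-1/d$, and this exponent is allowed.
\end{cor}

\begin{proof}
The inequality implies (A.2)(a). If it fails, then $\sum_j(1-\alpha_j)>1$, and Theorem~\ref{thm:counter} applies with $\gamma_i=(1-\alpha_i)/\sum_j(1-\alpha_j)$.
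\end{proof}

\begin{rem}
The rate in \eqref{eq:stab} is attained. Take $f=\sigma=0$, a standard Poisson process $N_t$, and $\eta(a)=-(1+\kappa)a$. For $0\le u_0\in C_c^\infty$, the solution is $u(t)=e^{(1+\kappa)t}(-\kappa)^{N_t}e^{-t\fr}u_0$, and $\E\|u(t)\|_1=e^{2\kappa t}\|u_0\|_1$.
\end{rem}

\begin{rem}
Two questions are not settled here. First, the datum in Theorem~\ref{thm:counter} is not integrable, and we do not know whether (A.2) can be reduced to continuity for data in $L^1\cap L^2$. Second, optimality is proved on the H\"older scale only. Condition (A.2)(b) admits the modulus $(r\log(1/r))^{1-1/d}$, but we do not claim that it is necessary among all moduli.
\end{rem}

We close this section with a notion that lets us treat uniqueness and convergence together. A \emph{solution with coefficients} $(f,G,\nu)$ is defined as in Definition~\ref{def:sol}, with the viscous term $\nu\int_0^t\!\int S(u)\Delta\psi\,dx\,ds$ added to the right side of \eqref{eq:def}.

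\begin{defi}\label{def:adm}
A sequence $(u_n)$ is \emph{admissible for} $(f,G,u_0)$ if each $u_n$ is a solution with continuous coefficients $(f_n,G_n,\nu_n)$ and datum $u_{0,n}$, where
\begin{itemize}
\item $f_n\to f$ and $G_n\to G$ locally uniformly, $\|G_n(a)\|_{\mathcal H}^2\le Ka^2$, and $0\le\nu_n\to0$;
\item $u_{0,n}\to u_0$ in $L^2(\Omega\times\R^d)$, and $\sup_n\mathcal N(u_n)<\infty$.
\end{itemize}
\end{defi}

A solution of \eqref{eq:main}, viewed as a constant sequence, is admissible. Throughout, $\chi$ is a smooth even function that is non-increasing on $[0,\infty)$, equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and satisfies $|\chi'|\le2$. We denote by $\varrho_\delta$ a standard mollifier on $\R^d$.

\section{Proof of Theorem \ref{thm:main}: Uniqueness and Stability}\label{sec:uniq}
We compare truncations of two solutions. The truncation creates errors of order $1/R$ that do not depend on the spatial weight. We can therefore choose the weight after $R$, and then only the behaviour of $f$ near $0$ matters.

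\subsection{Kato's Inequality}
Fix $R\ge1$ and let $\Theta(a)=\int_0^a\chi(s/R)\,ds$. Then $\Theta\in\mathcal S$ and
\[
0\le\Theta'\le1,\qquad|\Theta''|\le2/R,\qquad|a-\Theta(a)|\le a^2/R.
\]

\begin{lem}\label{lem:trunc}
There is a modulus $\rho$ with $\int_0^1dr/\rho(r)=\infty$ such that
\[
\|\Theta'(a)G(a)-\Theta'(b)G(b)\|_{\mathcal H}^2\le\rho(|\Theta(a)-\Theta(b)|)\qquad\text{for all }a,b\in\R.
\]
\end{lem}

\begin{proof}
Put $r=|\Theta(a)-\Theta(b)|$. We may assume $\Theta'(a)\ge\Theta'(b)$ and $\Theta'(a)>0$, so that $|a|\le2R$. Then
\[
(\Theta'(a)-\Theta'(b))^2\le\Theta'(a)^2-\Theta'(b)^2=\int_b^a2\Theta'\Theta''\le4r/R,
\]
which gives $\|(\Theta'(a)-\Theta'(b))G(a)\|_{\mathcal H}^2\le16KRr$.

If $\Theta'(b)>0$, then $|b|\le2R$. Also $\Theta'\ge\Theta'(b)$ between $a$ and $b$, so $\Theta'(b)|a-b|\le r$. By concavity,
\[
\Theta'(b)^2\|G(a)-G(b)\|_{\mathcal H}^2\le\rho_{2R}\big(\Theta'(b)|a-b|\big)\le\rho_{2R}(r).
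\]
Take $\rho(r)=32KRr+2\rho_{2R}(r)$, which is at most $C\rho_{2R}(r)$ on $[0,1]$.
\end{proof}

Following \cite{YW}, for $\xi\in(0,1)$ we choose an even convex function $\beta\in C^2(\R)$ with
\[
\beta(0)=0,\qquad\beta'=1\text{ on }[\xi,\infty),\qquad\beta''(r)\le\xi/\rho(|r|).
\]
Set $\Psi(a,b)=\beta(\Theta(a)-\Theta(b))$. Direct computation gives
\begin{equation}\label{eq:Psi}
D^2\Psi\ge-\frac2R\,\mathrm{Id},\qquad0\le\Psi(a,b)\le|a-b|\le\Psi(a,b)+\xi+\frac{a^2+b^2}{R}.
\end{equation}
Let $\phi\in C_c^\infty(\R^d)$ with $0\le\phi\le1$, and put $\varphi(x,y)=\phi(x)\varrho_\delta(x-y)$. In double integrals, $u$ is evaluated at $x$ and $v$ at $y$, and we omit $dx\,dy$.

Let $u,v$ be solutions with coefficients $(f^1,G^1,\nu^1)$, $(f^2,G^2,\nu^2)$ and measures $\mm^1,\mm^2$. Define
\begin{align*}
F^1(a,b)&=\int_b^a\partial_a\Psi(s,b)\,df^1(s),\qquad F^2(a,b)=\int_a^b\partial_b\Psi(a,s)\,df^2(s),\\
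\mathcal A^{12}\Psi(a,b)&=\frac12\sum_k(g_k^1,g_k^2)\,D^2\Psi\,(g_k^1,g_k^2)^{\top}+\int_E\big[\Psi(a+\eta^1,b+\eta^2)-\Psi-\nabla\Psi\cdot(\eta^1,\eta^2)\big]\,dm,
\end{align*}
where $g_k^1,\eta^1$ are evaluated at $a$ and $g_k^2,\eta^2$ at $b$. Finally, let
\begin{align*}
I_1&=\iint F^1(u,v)\cdot\nabla_x\varphi+F^2(u,v)\cdot\nabla_y\varphi,\\
I_2&=-\int\big\langle\fr[u],\partial_a\Psi(u,v(y))\varphi(\cdot,y)\big\rangle\,dy-\int\big\langle\fr[v],\partial_b\Psi(u(x),v)\varphi(x,\cdot)\big\rangle\,dx,\\
I_3&=\iint\mathcal A^{12}\Psi(u,v)\,\varphi,\qquad
I_4=\iint\Psi(u,v)\,(\nu^1\Delta_x\varphi+\nu^2\Delta_y\varphi).
\end{align*}

\begin{lem}\label{lem:double}
For a.e.\ $t\in(0,T)$,
\[
\E\iint\Psi(u(t),v(t))\varphi\le\E\iint\Psi(u_0,v_0)\varphi+\E\int_0^t(I_1+I_2+I_3+I_4)\,ds+\frac2R\,\E\big[|\mm^1|+|\mm^2|\big].
\]
\end{lem}

\begin{proof}
\textbf{Step 1} (Separated variables). First replace $\Psi\varphi$ by a finite sum
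\[
\Phi=\sum_lS_l(a)\psi_l(x)\widetilde S_l(b)\widetilde\psi_l(y),\qquad S_l,\widetilde S_l\in\mathcal S,\quad\psi_l,\widetilde\psi_l\in C_c^\infty(\R^d).
\]
For $w\in L^2(\R^d)$ let $\Lambda(w)=(\int S_l(w)\psi_l\,dx)_l$. The closure $\mathcal K$ of the range of $\Lambda$ is compact. The right sides of \eqref{eq:def} define a c\`adl\`ag vector process
\[
X=\Lambda(u_0)+Z-A,\qquad A_l(t)=\int_{[0,t]\times\R^d\times\R}S_l''\psi_l\,d\mm^1,
\]
where $Z$ collects the drift and the stochastic integrals. Put $X(0-)=\Lambda(u_0)$.

We have $X=\Lambda(u)$ almost everywhere. By right continuity, $X$ is adapted, and both $X$ and $X_-$ take values in $\mathcal K$. The set $\{X_-\ne\Lambda(u)\}$ is predictable and $d\mathbb P\,dt$-null. Almost surely, therefore, it contains no time at which $N$ has an atom. At an atom $(z,t)$ it follows that
\[
X(t-)+\Delta Z(t)=\Lambda\big(u(t)+\eta^1(u(t);z)\big).
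\]
Hence $X_-+\Delta Z$ also takes values in $\mathcal K$. Define $\widetilde X,\widetilde Z,\widetilde A,\widetilde{\mathcal K}$ in the same way from $v$.

It\^o's product formula can be written as
\begin{align*}
X(t)\cdot\widetilde X(t)={}&X(0-)\cdot\widetilde X(0-)+\int_0^tX_-\cdot d\widetilde Z+\int_0^t\widetilde X_-\cdot dZ+\sum_l[Z_l,\widetilde Z_l]_t\\
&-\int_{[0,t]}\widetilde X\cdot dA-\int_{[0,t]}(X_-+\Delta Z)\cdot d\widetilde A .
\end{align*}
Let $\theta$ be the larger of $\sup_{a,x}\int\sup_b(\partial_a^2\Phi)^-dy$ and $\sup_{b,y}\int\sup_a(\partial_b^2\Phi)^-dx$. For every $k\in\widetilde{\mathcal K}$ we have $\sum_lk_lS_l''(a)\psi_l(x)\ge-\theta$, and the symmetric bound holds on $\mathcal K$. The last line is thus at most $\theta(|\mm^1|+|\mm^2|)$.

The martingale parts of $Z$ and $\widetilde Z$ are square integrable, and $X,\widetilde X$ are bounded. After taking expectations, the drifts and brackets give exactly $I_1+\dots+I_4$, with $\Phi$ in place of $\Psi\varphi$. Here we use that the lower limits in $F^1,F^2$ are immaterial: a function of $v(y)$ integrates to zero against an $x$-gradient, and conversely.

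\textbf{Step 2} (Approximation). Approximate $\beta$ in $C^2([-4R,4R])$ by polynomials. Approximate $\varphi$ in $C^2$ by finite sums of tensor products supported in a fixed compact set. Since powers of $\Theta$ belong to $\mathcal S$, Step 1 applies to these approximations.

All terms pass to the limit. For $I_1$ this follows by integration by parts. For $I_2$ and $I_3$ we use $\mathcal N(u)+\mathcal N(v)<\infty$ and the linear bound on $G^1,G^2$. By \eqref{eq:Psi} and $\int\varphi\,dx\le1$, $\int\varphi\,dy\le1$, we have $\limsup\theta\le2/R$.
\end{proof}

In the next three lemmas, $u=u_n$ and $v=v_n$ belong to sequences that are admissible for the same $f$ and $G$. The symbol $o(1)$ denotes a deterministic quantity that tends to $0$ as $n\to\infty$, with $R,\xi,\delta,\phi$ fixed. Clearly $I_4\le o(1)$.

\begin{lem}\label{lem:flux}
There is a function $\mu_R$ with $\mu_R(\xi)\to0$ as $\xi\to0$ such that
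\[
I_1\le\sum_i\iint\big[\omega_i(|u-v|)+C_R(u^2+v^2)\big]|\partial_i\phi(x)|\varrho_\delta(x-y)+C_\delta\|\phi\|_{W^{1,1}}\big(\mu_R(\xi)+o(1)\big).
\]
\end{lem}

\begin{proof}
Up to a uniform error $o(1)$, we may take $f^1=f^2=f$. Then $F^2(a,b)=F^1(b,a)$. The function $h=\zeta_\Theta$ is continuous and is constant wherever $\Theta$ is. By compactness,
\[
\mu_R(\xi):=\sup\{|h(s)-h(b)|:|\Theta(s)-\Theta(b)|\le\xi\}\to0\qquad\text{as }\xi\to0.
\]
Let $F(a,b)=\beta'(\Theta(a)-\Theta(b))(h(a)-h(b))$, which is symmetric. Integration by parts gives
\[
F^1(a,b)-F(a,b)=-\int_b^a(h(s)-h(b))\,\partial_s\big[\beta'(\Theta(s)-\Theta(b))\big]\,ds.
\]
Hence $|F^1-F|$ and $|F^2-F|$ are at most $\mu_R(\xi)$. Next, $\nabla_x\varphi+\nabla_y\varphi=\varrho_\delta(x-y)\nabla\phi(x)$. Finally, $h$ is bounded and equals $f-f(0)$ on $[-a_0,a_0]$, so
\[
|F_i(a,b)|\le\omega_i(|a-b|)+C_R(a^2+b^2).\qedhere
\]
\end{proof}

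\begin{lem}\label{lem:frac}
We have
\[
I_2\le-\iint\Psi(u,v)\,\fr[\phi](x)\varrho_\delta(x-y)+\frac2R\big(\langle\fr[u],u\rangle+\langle\fr[v],v\rangle\big).
\]
\end{lem}

\begin{proof}
Put $U=(u(x),v(y))$ and $U_z=(u(x+z),v(y+z))$. By \eqref{eq:Psi},
\[
\nabla\Psi(U)\cdot(U-U_z)\ge\Psi(U)-\Psi(U_z)-|U-U_z|^2/R.
\]
Multiply by $c_\lambda\varphi(x,y)|z|^{-d-2\lambda}$ and integrate over $x$, $y$ and $|z|>r$. In the term containing $\Psi(U_z)$, shift $x$ and $y$ by $-z$, as in \cite{CJ,BKV}. This gives the claim for $\fr^r$. Since $u,v\in H^\lambda$, we may let $r\to0$.
\end{proof}

\begin{lem}\label{lem:noise}
Uniformly in $a,b\in\R$,
\[
\mathcal A^{12}\Psi(a,b)\le2\kappa|a-b|+\xi+\frac{3K}R(a^2+b^2)+o(1).
\]
\end{lem}

\begin{proof}
Let $D(r,j)=\beta(r+j)-\beta(r)-\beta'(r)j$. We first claim that
\begin{equation}\label{eq:D}
D(r,j)\le\xi j^2/\rho(r)+2(r+j)^-\qquad\text{for }r>0,\ j\in\R.
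\end{equation}
If $j\ge-r$ and $0<s<1$, concavity gives $\rho(r+sj)\ge(1-s)\rho(r)$. Hence
\[
D(r,j)=j^2\int_0^1(1-s)\beta''(r+sj)\,ds\le\xi j^2/\rho(r).
\]
If $j<-r$, then $D(r,j)\le D(r,-r)+2(r+j)^-$, because $D(r,\cdot)$ is $2$-Lipschitz. This proves \eqref{eq:D}.

Now put $r=\Theta(a)-\Theta(b)$ and $(p,j)=\Theta'(a)G^1(a)-\Theta'(b)G^2(b)\in\mathcal H$. By Taylor's formula,
\begin{equation}\label{eq:e}
\Theta(a+\eta^1)-\Theta(b+\eta^2)=r+j+e,\qquad|e|\le(|\eta^1|^2+|\eta^2|^2)/R.
\end{equation}
Using $|\beta'|\le1$ and $|\Theta''|\le2/R$, we obtain
\[
\mathcal A^{12}\Psi\le P+\frac KR(a^2+b^2),\qquad P:=\tfrac12\beta''(r)|p|_{\ell^2}^2+\int_ED(r,j)\,dm.
\]
Since $\Theta'$ has compact support, $(p,j)$ is bounded in $\mathcal H$ and converges uniformly in $(a,b)$ as $n\to\infty$. Moreover,
\[
|D(r,j)-D(r,j')|\le\|\beta''\|_\infty(|j|+|j'|)\,|j-j'|.
\]
Up to $o(1)$, we may therefore compute $P$ with $G^1=G^2=G$.

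If $r=0$, then $P=0$ by Lemma~\ref{lem:trunc}. Otherwise we may assume by symmetry that $r>0$, so that $a>b$. As $\Theta$ is non-decreasing and $1$-Lipschitz, \eqref{eq:e} gives
\[
(r+j)^-\le\big(a+\eta(a;z)-b-\eta(b;z)\big)^-+|e|.
\]
By \eqref{eq:D}, Lemma~\ref{lem:trunc} and (A.4), we conclude that $P\le\xi+2\kappa(a-b)+2K(a^2+b^2)/R$.
\end{proof}

\subsection{Choice of the Weight}
The following lemma is the only place where conditions (a) and (b) of (A.2) are used. The anisotropic scaling in its proof comes from \cite{KP,BK}.

\begin{lem}\label{lem:weight}
For each $\eps\in(0,1)$ there are $\phi\in C^\infty\cap W^{2,1}(\R^d)$ and $e\ge0$ with $\|e\|_1\le\eps$ such that $0\le\phi\le1$, $\phi\ge1-\eps$ on the ball $B_{1/\eps}$, and
\[
\sum_i|\partial_i\phi|\le\eps,\qquad-\fr[\phi]\le\eps\phi,\qquad\sum_i\omega_i(r)|\partial_i\phi|\le\eps r\phi+e\quad\text{for all }r\ge0.
\]
\end{lem}

\begin{proof}
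Replacing $\omega_i(r)$ by $\omega_i(r)+r$ affects neither (a) nor (b). The functions $p_i(c)=c/\omega_i(c)$ are then non-decreasing and at most $1$, and
\begin{equation}\label{eq:p}
\omega_i(r)p_i(c)\le r+c\qquad(r\ge0,\ c>0).
\end{equation}
Fix $\tau>0$. We first construct a Lipschitz integrable function $\phi_0$ such that
\begin{equation}\label{eq:phi0}
0\le\phi_0\le\phi_0(0)=1,\qquad|\partial_i\phi_0|\le\tau,\qquad\sum_i\omega_i(r)|\partial_i\phi_0|\le d\tau r\phi_0+e_0,
\end{equation}
where $e_0\geq 0$ and $\|e_0\|_1$ is as small as we wish.

\textbf{Step 1} (Reductions). If $p_i(0+)>0$, the variable $x_i$ is dealt with by a factor $\exp(-\tau p_i(0+)|x_i|)$. Condition (a) is inherited by the remaining variables, because $\omega_i(r)\ge r$. Under (b), all variables behave alike. We may thus assume that $p_i(0+)=0$ for all $i$. Put
\[
|x|_c=\tau\sum_ip_i(c)|x_i|,\qquad V(c)=\frac{c}{\prod_ip_i(c)}=c^{1-d}\prod_i\omega_i(c).
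\]
By \eqref{eq:p}, the function $e^{-|x|_c}$ satisfies \eqref{eq:phi0} with $e_0=d\tau c\,e^{-|x|_c}$, and $\|e_0\|_1=C_\tau V(c)$. This settles the case $d=1$, since then $V(c)\to0$ as $c\to0$.

For $d\ge2$ there is a sequence $c_n\downarrow0$ such that
\[
p_i(c_{n+1})\le\tfrac12p_i(c_n)\quad\text{for all }i,\qquad\sum_nb_n=\infty,\quad\text{where }b_n=V(c_n)^{-1/(d-1)}.
\]
Under (a), take a sufficiently sparse sequence along which $V$ is bounded. Under (b), choose $c_n$ with $p(c_n)=2^{-n}p(1)$, where $p=p_i$, and note that
\[
\int_{c_{n+1}}^{c_n}\omega^{-d/(d-1)}\,dr\le(d-1)\,p(c_n)^{d/(d-1)}c_{n+1}^{-1/(d-1)}\le4(d-1)\,b_{n+1}.
\]

\textbf{Step 2} (Combining the scales). For a large integer $J$, put
\[
\Sigma_n=\sum_{l=n}^Jb_l,\qquad A_n=(\Sigma_n/\Sigma_0)^d,\qquad\phi_0=\max_{0\le n\le J}A_ne^{-|x|_{c_n}}.
\]
Let $O_n$ be the set where the maximum is attained at $n$. Then \eqref{eq:phi0} holds with $e_0=d\tau\phi_0\sum_nc_n\one_{O_n}$.

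If $b_n\ge\Sigma_n/2$, which includes the case $n=J$, then
\[
c_n\int_{O_n}\phi_0\le C_\tau A_nV(c_n)\le C_\tau b_n/\Sigma_0^d.
\]
Otherwise, every $x\in O_n$ satisfies
\[
\tfrac12|x|_{c_n}\le|x|_{c_n}-|x|_{c_{n+1}}\le\log(A_n/A_{n+1})\le2d\,b_n/\Sigma_n.
\]
So $c_n|O_n|\le C_\tau(b_n/\Sigma_n)^dV(c_n)$, and again $c_n\int_{O_n}\phi_0\le C_\tau b_n/\Sigma_0^d$. Summing over $n$ gives $\|e_0\|_1\le C_\tau\Sigma_0^{1-d}$, which tends to $0$ as $J\to\infty$.

\textbf{Step 3} (The non-local term). The resolvent $\eps(\eps+\fr)^{-1}=\eps\int_0^\infty e^{-\eps t}e^{-t\fr}\,dt$ is convolution with a probability measure $\pi_\eps$. Put
\[
\phi=\pi_\eps*\varrho_1*\phi_0,\qquad e=\pi_\eps*\varrho_1*e_0.
\]
Then $\eps\phi+\fr[\phi]=\eps\varrho_1*\phi_0\ge0$. The two gradient bounds in \eqref{eq:phi0} are preserved by convolution. As $\tau\to0$, the functions $\phi_0$, and hence $\phi$, tend to $1$ locally uniformly. It remains to take $\tau$ small and then $\|e_0\|_1\le\eps$.
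\end{proof}

\subsection{Uniqueness and Stability of the Solution}

\begin{prop}\label{prop:compare}
Assume \textup{(A.2)--(A.4)}. Let $(u_n)$ and $(v_n)$ be admissible for $(f,G,u_0)$ and $(f,G,v_0)$. Then, for every interval $I\subset(0,T)$ and every ball $B$,
\[
\limsup_{n\to\infty}\E\int_I\int_B|u_n-v_n|\,dx\,dt\le\Big(\int_Ie^{2\kappa t}\,dt\Big)\,\E\|u_0-v_0\|_1.
\]
\end{prop}

\begin{proof}
Let $\phi$ be given by Lemma~\ref{lem:weight}. Apply Lemmas~\ref{lem:double}--\ref{lem:noise} to $\phi(x)\chi(|x|/L)$ and let $L\to\infty$. These functions converge to $\phi$ in $W^{2,1}$ and $\Psi$ is bounded, so the resulting inequality holds for $\phi$ itself.

Put $Y_n(t)=\E\iint\Psi(u_n(t),v_n(t))\varphi$. By Lemma~\ref{lem:weight} and \eqref{eq:Psi}, for a.e.\ $t$,
\[
Y_n(t)\le\E\iint|u_0-v_0|\varphi+2(\kappa+\eps)\int_0^tY_n\,ds+\frac CR+C_R\,\eps+C_{\phi,\delta}\big(\xi+\mu_R(\xi)\big)+o(1).
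\]
The constant $C$ depends only on $K,\kappa,T$ and the bounds on $\mathcal N(u_n)$, $\mathcal N(v_n)$. Neither $C$ nor $C_R$ depends on $\eps,\delta,\xi$.

Apply Gronwall's lemma, integrate over $I$, and use \eqref{eq:Psi} once more. Letting $n\to\infty$ and then $\xi\to0$, we get
\[
\limsup_n\E\int_I\iint|u_n(t,x)-v_n(t,y)|\varphi\le\Big(\int_Ie^{2(\kappa+\eps)t}dt\Big)\,\E\iint|u_0(x)-v_0(y)|\varphi+\frac CR+C_R\,\eps.
\]
The same estimate holds for the pair $(v_n,v_n)$. We add the two estimates and use
\[
|u_n(x)-v_n(x)|\le|u_n(x)-v_n(y)|+|v_n(x)-v_n(y)|.
\]
Now let $\delta\to0$. Since $\phi\in L^2$ and translations are continuous in $L^2(\Omega\times\R^d)$,
\[
\limsup_n\E\int_I\int|u_n-v_n|\phi\,dx\,dt\le\Big(\int_Ie^{2(\kappa+\eps)t}dt\Big)\,\E\|u_0-v_0\|_1+\frac CR+C_R\,\eps.
\]
Finally let $\eps\to0$, and then $R\to\infty$.
\end{proof}

Apply the proposition to two constant sequences and let $B$ increase to $\R^d$. As $I$ is arbitrary, this proves \eqref{eq:stab}, and with it uniqueness.

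\section{Proof of Theorem \ref{thm:main}: Existence}\label{sec:exist}

\subsection{Passage to the Limit}
The next lemma does not use (A.2) or (A.4). This will matter in Section~\ref{sec:counter}.

\begin{lem}\label{lem:limit}
Let $(u_n)$ be admissible for $(f,G,u_0)$, and suppose that $u_n\to u$ in $L^1(\Omega\times(0,T)\times B)$ for every ball $B$. Then $u$ is a solution of \eqref{eq:main}, and $\mathcal N(u)\le2\sup_n\mathcal N(u_n)$.
\end{lem}

\begin{proof}
Pass to a subsequence that converges almost everywhere. The limit has a predictable version, and it lies in $L^2(\Omega\times(0,T);H^\lambda)$ by Fatou's lemma.

\textbf{Step 1} (Non-local dissipation). As in \cite{AAO}, associate with a process $w$ the non-negative measure $\nn[w]$ given by
\[
\int\Phi\,d\nn[w]=c_\lambda\int_0^T\!\!\iint\int_{w(t,x)}^{w(t,y)}\Phi(t,x,a)\,\frac{w(t,y)-a}{|x-y|^{d+2\lambda}}\,da\,dx\,dy\,dt.
\]
Its mass is $\int_0^T\langle\fr[w],w\rangle\,dt$. Taylor's formula gives
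\begin{equation}\label{eq:n}
\int_0^t\langle\fr[w],S'(w)\psi\rangle\,ds=\int_0^t\!\!\int S(w)\fr[\psi]\,dx\,ds+\int_{[0,t]\times\R^d\times\R}S''\psi\,d\nn[w].
\end{equation}
We insert \eqref{eq:n} into the equation for $u_n$. The dissipation measure then becomes $q_n=\mm_n+\nn[u_n]$, and $\E|q_n|\le\mathcal N(u_n)$.

\textbf{Step 2} (The other terms). Suppose that $S'$ is supported in $[-L,L]$ and that $|a|\ge2L$. Then $S(a+\eta_n(a;z))=S(a)$ unless $|\eta_n(a;z)|\ge|a|/2$, and this happens on a set of $m$-measure at most $4K$. It follows that $\mathcal A_nS(a)$ and the $\mathcal H$-norm of
\[
\big(S'(a)\sigma_n(a),\ S(a+\eta_n(a;\cdot))-S(a)\big)
\]
are bounded uniformly in $a$ and $n$. So are $S(a)$ and the entropy fluxes. All these quantities converge along any convergent sequence of values $a$.

By dominated convergence and the It\^o isometry, every term not involving $q_n$ converges in $L^1(\Omega\times(0,T))$ to the corresponding term for $u$. Multiply the equation by $\vartheta'(t)$, with $\vartheta\in C_c^\infty([0,T))$, and integrate in time. We find that $\int\vartheta\psi S''\,dq_n$ converges in $L^1(\Omega)$.

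\textbf{Step 3} (The measure). The functions $S''$, $S\in\mathcal S$, are the test functions of mean zero, and these are dense in $C_0(\R)$. So the products $\vartheta\psi S''$ span a dense subspace of $C_0([0,T)\times\R^d\times\R)$. Choose a countable family of triples $(\vartheta,\psi,S)$ that is dense in the test function topology. Pass to a subsequence along which $\int\vartheta\psi S''\,dq_n$ converges almost surely for this family.

Almost surely, $\liminf|q_n|<\infty$. Hence a further subsequence, depending on $\omega$, converges vaguely to a finite measure $q$ with $|q|\le\liminf|q_n|$. The measure $q$ is determined by the limits of the above integrals, so it is measurable in $\omega$. Fatou's lemma gives $q\ge\nn[u]$ and $\E|q|\le\sup_n\mathcal N(u_n)$.

Put $\mm=q-\nn[u]$. Using \eqref{eq:n} for $u$, we obtain \eqref{eq:def} tested against $\vartheta'$. This holds first for the countable family, and then for all triples by density. Since $\vartheta$ is arbitrary, \eqref{eq:def} follows.
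\end{proof}

\subsection{Viscous Approximation}
Choose Lipschitz functions $f_n\to f$ locally uniformly, and let $\nu_n=1/n$. Let $G_n$ interpolate $G$ linearly on the grid $n^{-1}\mathbb Z\cap[-n,n]$, and let it be constant on each side of $[-n,n]$. Then $G_n$ is Lipschitz, $\|G_n(a)\|_{\mathcal H}^2\le Ka^2$, and $G_n\to G$ locally uniformly. Consider
\[
du_n+\big(\Div f_n(u_n)+\fr[u_n]-\nu_n\Delta u_n\big)dt=\sigma_n(u_n)\,dW+\int_E\eta_n(u_n;z)\,\widetilde N(dz,dt),\qquad u_n(0)=u_0.
\]
The drift is Lipschitz from $H^1$ to $H^{-1}$. It is monotone and coercive after adding a multiple of the identity, and the noise coefficients are Lipschitz on $L^2$. Under these conditions the variational theory \cite{Gy} provides a unique solution $u_n\in L^2(\Omega\times(0,T);H^1)$ with c\`adl\`ag paths in $L^2$. We work with its left-continuous version.

It\^o's formula for $\|u_n\|_2^2$, in which the flux term vanishes, gives
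\[
\E\|u_n(t)\|_2^2+2\,\E\int_0^t\big(\nu_n\|\nabla u_n\|_2^2+\langle\fr[u_n],u_n\rangle\big)\,ds\le e^{Kt}\,\E\|u_0\|_2^2.
\]
Next, mollify the equation in $x$, apply the scalar It\^o formula to $S$, and remove the mollification. This shows that $u_n$ is a solution with coefficients $(f_n,G_n,\nu_n)$ and measure $\mm_n=\nu_n|\nabla u_n|^2\delta_{u_n}(da)\,dx\,dt$. Therefore $(u_n)$ is admissible, and $\mathcal N(u_n)\le C(K,T)\,\E\|u_0\|_2^2$.

We now argue as in \cite{Ho}, without compactness. Any two subsequences of $(u_n)$ are admissible for $(f,G,u_0)$. By Proposition~\ref{prop:compare}, $(u_n)$ is a Cauchy sequence in $L^1(\Omega\times(0,T)\times B)$ for every ball $B$. By Lemma~\ref{lem:limit}, its limit is a solution with the stated bound. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:counter}: Non-Uniqueness}\label{sec:counter}
The datum is a stack of boxes of decreasing height and increasing size. Each layer moves along a coordinate axis, and the axes are used in cyclic order. Without diffusion, there is one solution in which every layer shields the layer above it. If a single remote layer is removed, the layers above it are eroded one after another, and the total time needed is finite. We then show that the fractional diffusion cannot close the gap between these two behaviours.

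Until Subsection~\ref{ss:lip}, we assume that all $\gamma_i$ are positive.

\subsection{The Flux and the Datum}
Indices of the exponents $\gamma_n$, the coordinates $x_n$, the components $f_n$ and the basis vectors $\mathbf e_n$ are read modulo $d$. Define heights and speeds by
\[
s_n=\sum_{l=1}^n\gamma_l\,l,\qquad c_n=e^{-s_n},\qquad v_n=\exp\big(\gamma_ns_n+n^{3/2}\big).
\]
Then $s_n-s_{n-d}=n+O(1)$ and $s_n\sim n^2/(2d)$. Fix $n_0>d$ such that $c_{n+1}\le c_n/2$ and $v_n\ge6v_{n-d}$ for all $n\ge n_0$.

Let $f$ be the continuous function that vanishes on $(-\infty,0]$, is constant on $[c_{n_0},\infty)$, and satisfies
\[
f'=v_n\mathbf e_n\quad\text{on }(c_{n+1},c_n),\qquad n\ge n_0.
\]
Since $v_n=c_n^{-\gamma_n-o(1)}$, we have $0\le f_i'(a)\le C_\alpha a^{\alpha-1}$ whenever $0<\alpha<1-\gamma_i$. So $f$ is well defined and satisfies (i).

Put
\[
Q_n=\{|x_n|<2v_n,\ |x_l|<3v_l\text{ for }n-d<l<n\},\qquad Q_n(t)=Q_n+tv_n\mathbf e_n.
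\]
These boxes remain nested during the motion:
\begin{equation}\label{eq:nest}
Q_n(t)\subset\{|x_l|<3v_l\text{ for }n-d<l\le n\}\subset Q_{n+1}(t),\qquad0\le t\le1.
\end{equation}
Let $\ell_n$ be the shortest side of $Q_n$. Because $\sum_i\gamma_i=1$, we have, for some $c>0$,
\begin{equation}\label{eq:size}
\log(c_n|Q_n|)=d\,n^{3/2}+O(n),\qquad\ell_n\ge e^{cn^2}.
\end{equation}
The datum is
\[
u_0=\sum_{n\ge n_0}(c_n-c_{n+1})\one_{Q_n}.
\]
It equals $c_n$ on $Q_n\setminus Q_{n-1}$ for $n>n_0$. By \eqref{eq:size}, it lies in $L^p$ for every $p>1$.

For $j>n_0$, define a bounded Lipschitz flux and two data by
\[
f^j(a)=f(a^++c_{j+1})-f(c_{j+1}),\qquad u_0^{j,+}=(u_0-c_{j+1})\one_{Q_j},\qquad u_0^{j,-}=(u_0-c_{j+1})\one_{Q_{j-1}}.
\]
As $j\to\infty$, $f^j\to f$ uniformly and $u_0^{j,\pm}\to u_0$ in $L^2$. Both data have the form $\sum_{n\le j}a_n\one_{Q_n}$ with $0\le a_n\le c_n$.

\subsection{The Hyperbolic Problem}
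Let $w^{j,\pm}-c_{j+1}$ be the Kru\v{z}kov solution with flux $f^j$ and datum $u_0^{j,\pm}$. Then $w^{j,\pm}\ge c_{j+1}$ is an entropy solution of $\partial_tw+\Div f(w)=0$, and $f$ is Lipschitz on its range. Set
\[
\theta_n=\frac{6\,v_{n+1-d}\,c_n}{v_{n+1}\,c_{n+1}},\qquad\tau_n=\sum_{l\ge n}\theta_l.
\]
We compute
\begin{align*}
\log\theta_n&=\log6+(s_{n+1}-s_n)-\gamma_{n+1}(s_{n+1}-s_{n+1-d})-\big[(n+1)^{3/2}-(n+1-d)^{3/2}\big]\\
&=-\tfrac32d\sqrt n+O(1).
\end{align*}
Hence $\tau_n$ is finite and tends to $0$. Finally, define the orthants and boxes
\[
D_n=\{x_i<0\text{ for all }i,\ x_n<-3v_{n-d}\},\qquad H_n=D_n\cap Q_n\cap\{x_n>-v_n\}.
\]
Since $v_n\ge6v_{n-d}$, we have $|H_n|\ge8^{-d}|Q_n|$. So $c_n|H_n|\to\infty$ by \eqref{eq:size}.

\begin{lem}\label{lem:hyp}
If $n_0\le n\le j$ and $\tau_n\le t\le1$, then $w^{j,+}(t)-w^{j,-}(t)\ge c_n/2$ a.e.\ on $H_n$.
\end{lem}

\begin{proof}
\textbf{Step 1} (Free transport). We claim that, for $t\le1$,
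\[
w^{j,+}(t)=c_{j+1}+\sum_{n=n_0}^j(c_n-c_{n+1})\one_{Q_n(t)}.
\]
Denote the right side by $w$. By \eqref{eq:nest}, for any entropy $S$ we have, up to additive constants,
\[
S(w)=\sum_n\big(S(c_n)-S(c_{n+1})\big)\one_{Q_n(t)},\qquad\zeta_S(w)=\sum_n\big(S(c_n)-S(c_{n+1})\big)\one_{Q_n(t)}\,v_n\mathbf e_n.
\]
Thus $\partial_tS(w)+\Div\zeta_S(w)=0$, and the claim follows from Kru\v{z}kov's uniqueness theorem. In particular, $w^{j,+}(t)\ge c_n$ on $H_n\subset Q_n(t)$.

\textbf{Step 2} (Comparison on orthants). Write $w=w^{j,-}$, and let $\bar w\ge c_{j+1}$ be a bounded entropy solution. The function $(w-\bar w)^+$ has compact support in $x$. In Kato's inequality for it, the flux $\one_{\{w>\bar w\}}(f(w)-f(\bar w))$ has non-negative components. We test with functions that are non-increasing in each variable and approximate $\one_{D_n}$. This shows that $\int_{D_n}(w-\bar w)^+dx$ is non-increasing in time.

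Since $D_n\cap Q_{n-1}=\emptyset$, comparison with constants gives, at all times,
\[
w\le c_n\ \text{ on }D_n\quad(n_0\le n\le j),\qquad w\le c_{j+1}\ \text{ on }D_j.
\]

\textbf{Step 3} (Erosion). We prove by downward induction on $n$ that
\begin{equation}\label{eq:erode}
w(t)\le c_{n+1}\quad\text{on }D_n\quad\text{for }t\ge\tau_n.
\end{equation}
This holds for $n=j$ by Step 2. Suppose that it holds for $n+1$.

The component $f_{n+1}$ has slope $v_{n+1}$ on $(c_{n+2},c_{n+1})$ and slope $0$ on $(c_{n+1},c_n)$. It is therefore concave on $[c_{n+2},c_n]$. Consequently the planar shock
\[
\bar w(t,x)=\begin{cases}c_{n+2},&x_{n+1}<-3v_{n+1-d}+\varsigma\,(t-\tau_{n+1}),\\ c_n,&\text{otherwise},\end{cases}
\qquad\varsigma=v_{n+1}\frac{c_{n+1}-c_{n+2}}{c_n-c_{n+2}},
\]
is an entropy solution. Its speed satisfies $\varsigma\ge v_{n+1}c_{n+1}/(2c_n)$.

We have $D_n\cap\{x_{n+1}<-3v_{n+1-d}\}\subset D_{n+1}$. So $w\le\bar w$ on $D_n$ at time $\tau_{n+1}$, and by Step 2 at all later times. The shock has left $D_n$ by the time
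\[
\tau_{n+1}+3v_{n+1-d}/\varsigma\le\tau_{n+1}+\theta_n=\tau_n.
\]
This proves \eqref{eq:erode}. The lemma follows because $c_n-c_{n+1}\ge c_n/2$.
\end{proof}

\subsection{Adding the Fractional Diffusion}\label{ss:frac}
We use the following case of a theorem of Alibaud, Cifani \& Jakobsen \cite[Theorems 2.2 and 3.4]{ACJ}. Let $g\in W^{1,\infty}(\R;\R^d)$ and $U_0\in L^1\cap L^\infty\cap BV$. The equation $\partial_tU+\Div g(U)+\fr[U]=0$ has a unique entropy solution $U\in L^\infty\cap C([0,T];L^1)$ with datum $U_0$, and $\|U\|_\infty\le\|U_0\|_\infty$. If $\bar U$ is the Kru\v{z}kov solution with the same flux and datum, then
\begin{equation}\label{eq:ACJ}
\sup_{t\le T}\|U(t)-\bar U(t)\|_1\le C(d,\lambda,T)\Big(TV(U_0)+\int_{|z|>1}\frac{\|U_0(\cdot+z)-U_0\|_1}{|z|^{d+2\lambda}}\,dz\Big).
\end{equation}
The essential point is that the constant does not depend on $g$.

Let $u^{j,\pm}$ be the entropy solution of the fractional equation with flux $f^j$ and datum $u_0^{j,\pm}$. We have
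\[
TV(\one_{Q_n})\le C|Q_n|/\ell_n,\qquad\|\one_{Q_n}(\cdot+z)-\one_{Q_n}\|_1\le C|Q_n|\min(1,|z|/\ell_n)\le C|Q_n|\,(|z|/\ell_n)^\lambda.
\]
By \eqref{eq:size}, the right side of \eqref{eq:ACJ} for these data is at most $C\sum_nc_n|Q_n|\ell_n^{-\lambda}<\infty$, uniformly in $j$. Lemma~\ref{lem:hyp} now gives
\begin{equation}\label{eq:gap}
\int_{H_n}(u^{j,+}-u^{j,-})(t)\,dx\ge\tfrac12c_n|H_n|-C,\qquad j\ge n,\quad\tau_n\le t\le\min(1,T),
\end{equation}
with $C$ independent of $j$ and $n$.

By Lemma~\ref{lem:equiv}, $u^{j,\pm}$ is the solution given by Theorem~\ref{thm:main} for the flux $f^j$. Hence $\mathcal N(u^{j,\pm})\le C\|u_0\|_2^2$, and both sequences are admissible for $(f,0,u_0)$. They are bounded in $L^\infty\cap L^2(0,T;H^\lambda)$, and their time derivatives are bounded in $L^2(0,T;H^{-1}_{\rm loc})$. By the Aubin--Lions lemma, they converge along a subsequence in $L^1_{\rm loc}$ to bounded functions $u^\pm$.

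By Lemma~\ref{lem:limit}, $u^+$ and $u^-$ both solve \eqref{eq:main} with flux $f$ and datum $u_0$. The inequalities \eqref{eq:entropy} pass to the limit by dominated convergence, and so does \eqref{eq:gap} for a.e.\ $t$. Since $\tau_n\to0$ and $c_n|H_n|\to\infty$, we conclude that
\[
\|u^+(t)-u^-(t)\|_1=\infty\qquad\text{for a.e. }t<\min(1,T).
\]

\subsection{Vanishing Components of the Flux}\label{ss:lip}
It remains to treat the case where $\gamma_i>0$ exactly for $i\le k$, with $2\le k<d$. Write $x=(x',x'')\in\R^k\times\R^{d-k}$. Carry out the above construction in $\R^k$, and put $f_i=0$ for $i>k$.

In the layered sums defining $u_0$ and $u_0^{j,\pm}$, replace $Q_n$ by $Q_n\times\{|x''|<L_n\}$, where $L_n=\exp(n^{7/4})$. The new datum still lies in every $L^p$, $p>1$. Let $\tilde u^{j,\pm}$ be the corresponding solutions in $\R^d$. As in Subsection~\ref{ss:frac}, they converge along a subsequence to two bounded solutions $\tilde u^\pm$ with the same datum.

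Regarded as a function independent of $x''$, $u^{j,\pm}$ also solves the equation in $\R^d$. The bounded function $y=|\tilde u^{j,\pm}-u^{j,\pm}|$ satisfies Kato's inequality
\[
\partial_ty+\Div_{x'}F+\fr[y]\le0,\qquad|F|\le\operatorname{Lip}(f^j)\,y,
\]
with its initial value. Indeed, this inequality is classical for the viscous approximations, and these converge by Section~\ref{sec:exist}.

Let $\pi_1$ be as in the proof of Lemma~\ref{lem:weight}, and let $\varrho$ be a mollifier on $\R^{d-k}$. We test with
\[
\psi=\pi_1*\Big(e^{-\eps\sqrt{1+|x'|^2}}\varrho(x'')\Big),
\]
which satisfies $-\fr[\psi]\le\psi$ and $|\nabla_{x'}\psi|\le\eps\psi$. As $\eps\to0$, $\psi$ increases to a probability density $\Phi(x'')$. Since $\pi_1$ has a finite moment of order $\lambda$, we have $\int_{|x''|>L}\Phi\,dx''\le CL^{-\lambda}$. Gronwall's lemma and \eqref{eq:size} give
\[
\int y(t)\Phi\,dx\le e^t\int y(0)\Phi\,dx\le C\sum_nc_n|Q_n|L_n^{-\lambda}<\infty,
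\]
uniformly in $j$. Combining this with \eqref{eq:gap} and letting $j\to\infty$, we obtain
\[
\int_{H_n\times\R^{d-k}}(\tilde u^+-\tilde u^-)(t)\,\Phi\,dx\ge\tfrac12c_n|H_n|-C\qquad\text{for a.e. }t\in(\tau_n,\min(1,T)).
\]
The right side is positive for large $n$. This completes the proof of Theorem~\ref{thm:counter}. \qed

\appendix
\section{Equivalence with the Entropy Formulation}\label{app}
For $\psi\in C_c^\infty([0,T)\times\R^d)$, put
\[
\mathcal E(S,\psi)=\int S(u_0)\psi(0)\,dx+\int_{\Pi_T}\big[S(u)\partial_t\psi+\zeta_S(u)\cdot\nabla\psi+\mathcal AS(u)\psi\big]\,dx\,dt+M_T(S,\psi).
\]
Up to the sign convention for $f$, an entropy solution in the sense of \cite{BKV} is a predictable process $u\in L^2(\Omega\times\Pi_T)$ such that, almost surely,
\begin{equation}\label{eq:entropy}
\mathcal E(S,\psi)\ge\int_{\Pi_T}\big[\fr^r[u]\,S'(u)\psi+S(u)\,\mathcal L_{\lambda,r}[\psi]\big]\,dx\,dt
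\end{equation}
for all $r>0$, $\psi\ge0$ and convex $S\ge0$. We take $S''\in C_c^\infty(\R)$. Entropies with bounded continuous second derivative then follow by approximation. In the deterministic case, \eqref{eq:entropy} follows from the inequalities for $|u-k|$ used in \cite{ACJ} by integration in $k$.

\begin{lem}\label{lem:equiv}
Let $f$ be Lipschitz, and assume \textup{(A.1)} and \textup{(A.3)}. Then $u$ is an entropy solution if and only if it is a solution in the sense of Definition~\ref{def:sol}.
\end{lem}

\begin{proof}
Identity \eqref{eq:def} is equivalent to its weak form in time,
\begin{equation}\label{eq:weak}
\mathcal E(S,\psi)-\int_0^T\langle\fr[u],S'(u)\psi\rangle\,dt=\int S''\psi\,d\mm,\qquad S\in\mathcal S.
\end{equation}
Suppose that \eqref{eq:weak} holds, and let $S''\in C_c^\infty$. Replace $S'$ by $S'\chi(\cdot/L)$ and let $L\to\infty$. The first and second derivatives converge boundedly, so \eqref{eq:weak} holds for $S$. If $S$ is convex, we apply $S'(a)(a-b)\ge S(a)-S(b)$ to the part $\mathcal L_{\lambda,r}$ and obtain \eqref{eq:entropy}.

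Conversely, assume \eqref{eq:entropy}. Let $S_L''=\chi(\cdot/L)$ with $S_L(0)=S_L'(0)=0$. Then $|S_L|+|\zeta_{S_L}|+|\mathcal AS_L|\le Ca^2$, uniformly in $L$. Choose $\psi=\vartheta(t)\chi(|x|/\ell)$ with $\vartheta$ non-increasing, and take expectations. Letting $\ell\to\infty$ and $\vartheta\uparrow1$, we get
\[
\E\int_{\Pi_T}\fr^r[u]\,S_L'(u)\,dx\,dt\le C,
\]
uniformly in $r$ and $L$. After symmetrization, monotone convergence gives $u\in L^2(\Omega\times(0,T);H^\lambda)$.

We may now let $r\to0$ in \eqref{eq:entropy}. The left side of \eqref{eq:weak} is then non-negative for the entropies under consideration. It vanishes for constant $S$. Up to constants, $\pm a$ are limits of such entropies, namely of smooth versions of $(k\pm a)^+$ as $k\to\infty$. So it vanishes for all affine $S$.

The left side of \eqref{eq:weak} is therefore a non-negative bilinear function of $(S'',\psi)$. Using a countable dense family of test functions and the Riesz theorem, we represent it almost surely by a Radon measure $\mm\ge0$. Testing again with $S_L$ and $\psi\uparrow1$ gives $\E|\mm|<\infty$.
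\end{proof}

\end{document}
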